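# FAT POINTS ON THE TYPE A ROOT CONFIGURATION AND POWER IDEALS OF GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\binom n2$ points $[e_i-e_j]$ of $\mathbb P^{n-2}$ are the vertices of a star configuration of $n$ hyperplanes. The Hilbert function of a fat point scheme supported on them is known in the plane, and in higher dimension for special multiplicities. We determine it for all $n$, all multiplicities and all fields. In characteristic zero this gives the Hilbert series of every ideal generated by arbitrary powers of linear forms $x_i-x_j$. The answer counts lattice points in an explicit polytope, and it yields a toric degeneration of the Cox ring of the blowup.

Under a parity condition, we match the dimension of the space of forms with the number of lattice points in a bounded chamber of a deformed graphic arrangement. The Cartier operator then removes the parity condition.

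## 1. Introduction

### 1.1. Statement of Results.

The interpolation problem asks for the dimension of the space of forms of degree $d$ with assigned multiplicities at given points of projective space. In characteristic zero it is equivalent to finding the Hilbert function of an ideal generated by powers of linear forms [EI95]. Few configurations admit a solution in every dimension and for all multiplicities. We give one for the root system $A_{n-1}$.

Let $K$ be any field, let
$$R_n=K[y_1,\dots,y_n]/(y_1+\dots+y_n),\qquad \mathbb P^{n-2}=\operatorname{Proj}R_n,$$
and let $p_{ij}=[e_i-e_j]$. These are the points where $n-2$ of the $n$ hyperplanes $y_l=0$ meet. A *weight* $h$ assigns an integer $h_{ij}=h_{ji}$ to each edge of the complete graph on $[n]=\{1,\dots,n\}$.

**Definition 1.1.** A walk $(v_0,\dots,v_s)$ in $[n]$, with $s\ge1$, is *reduced* if between any two occurrences of the same vertex there is a smaller vertex. An *ear* is a reduced walk such that $v_0<v_s$, and $v_i>v_s$ for $0<i<s$. The polytope $\Delta(h)$ consists of the points $k=(k_2,\dots,k_n)\in\mathbb R_{\ge0}^{n-1}$ satisfying
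$$k_{v_s}+2\sum_{i=1}^{s-1}k_{v_i}\ \le\ \sum_{i=1}^{s}h_{v_{i-1}v_i}\tag{1}$$
for each of the finitely many ears. We write $\Gamma(h)$ for its set of lattice points, and $|k|=k_2+\dots+k_n$.

Our main result is the following formula.

**Theorem 1.2.** *Let $n\ge3$, let $d$ and $m_{ij}$ be nonnegative integers, and set $h_{ij}=d-m_{ij}$. The space of forms of degree $d$ on $\mathbb P^{n-2}$ with multiplicity at least $m_{ij}$ at every $p_{ij}$ has dimension*
$$\#\{k\in\Gamma(h):|k|=d\}.$$
*In particular, the dimension does not depend on $K$.*

Since multiplicities may be zero, the theorem covers the point configuration of every graph. Its dual form reads as follows.

**Theorem 1.3.** *Suppose $\operatorname{char}K=0$. Let $G$ be a graph on $[n]$ with integers $h_{ij}\ge0$ on its edges. The algebra*
$$K[x_i-x_j:i,j\in[n]]\,\big/\,\big((x_i-x_j)^{h_{ij}+1}:ij\in G\big)$$
*has Hilbert series $\sum_k t^{|k|}$, where $k$ runs over the points of $\mathbb Z_{\ge0}^{n-1}$ satisfying (1) for the ears that use only edges of $G$.*

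The lattice points are the exponents of leading monomials, so the formula also carries multiplicative information.

**Theorem 1.4.** *For $n\ge4$, let $X_n$ be the blowup of $\mathbb P^{n-2}$ at all the $p_{ij}$. Over any field, the Cox ring of $X_n$ has a normal affine semigroup ring as an initial algebra. It is therefore finitely generated and Cohen–Macaulay. The dimension in Theorem 1.2 is a piecewise quasipolynomial function of $(d,m)$.*

Call $h$ *cyclically even* if $h_{ab}+h_{bc}+h_{ac}$ is even for every triangle. For such weights the total number of lattice points has a second description, which does not involve the order of the vertices. Put
$$I(c)=\{-\tfrac c2,\,-\tfrac c2+1,\,\dots,\,\tfrac c2\},$$
with $I(c)=\emptyset$ for $c<0$, and
$$\Lambda(h)=\{u\in\mathbb R^n/\mathbb R(1,\dots,1):u_i-u_j\in I(h_{ij})\text{ for all }i\ne j\}.$$

**Theorem 1.5.** *If $h$ is cyclically even, then $|\Gamma(h)|=|\Lambda(h)|$. On weights with positive even entries this number is piecewise polynomial of degree $n-1$, with walls among the hyperplanes $\sum_{e\in C}\pm h_e=0$ for cycles $C$. Written in the exponents $h_{ij}+1$, each of the polynomials has the parity of $n-1$.*

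We also determine the effective cone of $X_n$, and prove that all higher Gaussian maps are surjective for smooth toric varieties whose rays are type A roots.

### 1.2. Overview of Methods.

We replace multiplicities by degrees in the directions $e_i-e_j$. The polynomials whose directional degrees are bounded by $h$ form a finite dimensional graded space $V(h)$. Filtering $V(h)$ by the order of vanishing along $y_n=0$, and then repeating with $y_{n-1},y_{n-2},\dots$, gives $\dim V(h)\le|\Gamma(h)|$. This is an instance of the Horace method [Hir85]. The difficulty is to show that every restriction map in the process is surjective.

For cyclically even $h$ we do this by counting. The set $\Lambda(h)$ consists of the points of an affine lattice in the polytope bounded by the hyperplanes $u_i-u_j=\pm h_{ij}/2$. Laurent polynomials supported on $\Lambda(h)$ have lowest order terms in $V(h)$, and slicing the polytope shows that this lower bound meets the upper bound. The passage to lowest order terms is the multiplicative version of the least map of de Boor and Ron [dBR90].

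For an arbitrary weight we work first in characteristic $p$. To extend a form $F$ from the hyperplane, we extend a Frobenius power $F^q$, at the cost of rounding the weight $qh$ up to even numbers. We then multiply by a suitable product of linear forms and apply the Cartier operator, which divides the rounding error by $q$. Descending from a Frobenius power in this way is a standard device in the theory of Frobenius splitting [MR85, BK05].

### 1.3. Connections with earlier work.

For $n=3$ the points lie on a line, and the power ideals are treated by Geramita and Schenck [GS98]. For $n=4$ they are six points of the plane, a case covered by Guardo and Harbourne [GH07]. Cooper, Harbourne and Teitler [CHT11] obtain bounds on Hilbert functions by successive residuation, together with a criterion for their bounds to agree in the plane.

To our knowledge, only special multiplicities have been treated for general $n$.

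* If $G$ is an $n$-cycle, its points are $n$ general points of $\mathbb P^{n-2}$. In characteristic zero the answer follows from the hard Lefschetz theorem [Sta80]. Brambilla, Dumitrescu and Postinghel [BDP15] give a geometric treatment.
* Equal multiplicities give symbolic powers of a star configuration. These were studied in [GHM13], and their resolutions were found in [Man20, BDG+20].
* Zonotopal algebra [PS04, AP10, HR11], applied to the hyperplanes $y_i=0$ repeated $a_i$ times, treats weights of the form $h_{ij}=a_i+a_j+c$ for certain constants $c$.

Sturmfels and Xu [SX10] obtain lattice point formulas from toric degenerations of Cox rings for several other configurations, including those giving del Pezzo surfaces. Theorem 1.4 is a result of the same kind.

Ideals with arbitrary exponents arise in the study of multiarrangements. The algebras of Theorem 1.3, for complete graphs, give the terms of the complex that DiPasquale [DiP17] uses to test freeness. In the classification of free multiplicities on $A_3$ [DFMS20], the authors note the difficulty of computing their Hilbert functions and work with a bound instead.

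Over an infinite field, every finite set of points lies in a star configuration with sufficiently many hyperplanes. The problem for arbitrary star configurations is thus the general interpolation problem, and we make no claim about it.

| Notation | Meaning | Defined in |
|---|---|---|
| $\Delta(h)$, $\Gamma(h)$ | the ear polytope and its lattice points | Definition 1.1 |
| $\Lambda(h)$ | lattice points of the central chamber | Section 1.1 |
| $\deg_{ij}$, $V(h)$ | directional degree, polynomials of bounded degrees | Section 2.1 |
| $h^{[k]}$, $r(h)$ | weight after eliminating $n$, least weight at $n$ | Section 2.1 |
| $\rho$ | restriction to $y_n=0$ | Section 2.1 |
| $\mathcal C_n$ | Cartier operator | Section 4.1 |

TABLE 1. Principal notation.

### 1.4. Organization.

Section 2 sets up the elimination, works out an example, and reduces Theorem 1.2 to an extension statement. Section 3 proves that statement for cyclically even weights, along with Theorem 1.5. Section 4 proves it in general and deduces Theorems 1.2 and 1.3. Section 5 contains Theorem 1.4 and the other applications.

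## 2. Directional Degrees and Elimination

### 2.1. Directional degrees.

For $F\in R_n$, let $\deg_{ij}F$ be the degree in $s$ of $F(y+s(e_i-e_j))$, with $\deg_{ij}0=-\infty$. For each $i$, the ring $R_n$ is the polynomial ring in the variables $y_l$ with $l\ne i$. In these coordinates $\deg_{ij}$ is the degree in $y_j$, and $p_{ij}$ is a coordinate point. Hence $\deg_{ij}$ is additive on products, and a nonzero form of degree $d$ has multiplicity $d-\deg_{ij}F$ at $p_{ij}$.

**Definition 2.1.** For a weight $h$ on $[n]$, let
$$V(h)=\{F\in R_n:\deg_{ij}F\le h_{ij}\text{ for all }i\ne j\}.$$

This space is graded and finite dimensional, and it is zero if some $h_{ij}<0$. For $n=1$ it is $K$, and $\Gamma(h)$ is a single point. The space in Theorem 1.2 is $V(h)_d$.

For distinct $a,b,c$, the polynomial $F(y+s(e_a-e_c)+s'(e_c-e_b))$ has degree at most $\deg_{ac}F$ in $s$ and at most $\deg_{bc}F$ in $s'$. Setting $s'=s$ gives
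$$\deg_{ab}F\le\deg_{ac}F+\deg_{bc}F.\tag{2}$$

Let $\rho:R_n\to R_n/(y_n)=R_{n-1}$ be restriction. For a number $k$, put
$$h^{[k]}_{ab}=\min(h_{ab},\,h_{an}+h_{bn}-2k)\quad(a\ne b\text{ in }[n-1]),\qquad r(h)=\min_{a<n}h_{an}.$$
Restriction does not increase $\deg_{ab}$ for $a,b<n$. By (2), it therefore gives a map
$$\rho:V(h)\longrightarrow V(h^{[0]}).\tag{3}$$

### 2.2. A motivating example.

**Example 2.2.** Take $n=4$ and all $h_{ij}=2$. Write a nonzero element of $V(h)$ as $y_4^kF$ with $\rho(F)\ne0$. Then $\deg_{a4}F\le2-k$, so $k\le2$ and $\rho(F)\in V(h^{[k]})$.

For $k=0,1$, the weight $h^{[k]}$ equals $2$ on all three edges, and $V(h^{[k]})$ has Hilbert series $1+2t+3t^2+t^3$. For $k=2$ the weight is zero and only constants remain. The Hilbert series of $V(h)$ is thus bounded coefficientwise by
$$(1+t)(1+2t+3t^2+t^3)+t^2=1+3t+6t^2+4t^3+t^4.$$
The last term corresponds to the quartic $y_1y_2y_3y_4$, which is singular at all six points.

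The coefficients add up to $15$. The region $|u_i-u_j|\le1$ is a rhombic dodecahedron, and it also has $15$ lattice points: its $14$ vertices and its center. In Section 3 we show that this agreement forces the bound to be exact.

The required extensions are not the obvious ones. For instance, $y_2^2\in V(h^{[0]})$ has degree $2$ in the direction $e_2-e_4$ when it is read in $R_4$. To reach it with $k=1$ we must use another extension, such as $-y_2(y_1+y_3)$.

### 2.3. Elimination: formalities.

We first check that the ear inequalities record the procedure of Example 2.2.

**Lemma 2.3.** *Let $n\ge2$. An integer vector $(k_2,\dots,k_n)$ lies in $\Gamma(h)$ if and only if $0\le k_n\le r(h)$ and $(k_2,\dots,k_{n-1})\in\Gamma(h^{[k_n]})$.*

*Proof.* Define weights $h^{(t)}$ on $[t]$ by $h^{(n)}=h$ and $h^{(t-1)}=(h^{(t)})^{[k_t]}$. Give a walk $(v_0,\dots,v_s)$ the cost
$$\sum_{i=1}^s h_{v_{i-1}v_i}-2\sum_{i=1}^{s-1}k_{v_i}.$$
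We claim that $h^{(t)}_{ab}$ is the least cost of a reduced walk from $a$ to $b$ whose inner vertices all exceed $t$.

This is clear for $t=n$. Let $a,b<t$ be distinct, and consider a reduced walk from $a$ to $b$ with inner vertices at least $t$. It visits $t$ at most once, since two visits could not be separated by a smaller vertex. If it does visit $t$, it splits into reduced walks from $a$ to $t$ and from $t$ to $b$, with inner vertices exceeding $t$. Conversely, any two such walks concatenate to a reduced walk, whose cost is the sum of their costs minus $2k_t$. The claim follows by descending induction.

The inequalities (1) for ears ending at $t$ therefore say exactly that $k_t\le r(h^{(t)})$. So $\Gamma(h)$ is defined by $0\le k_t\le r(h^{(t)})$ for $2\le t\le n$. Applying the same description to $h^{[k_n]}$ proves the lemma. $\square$

Write $\Gamma(h)_d$ for the points of $\Gamma(h)$ with $|k|=d$. We order the monomials of $R_n=K[y_2,\dots,y_n]$ by the graded reverse lexicographic order. Thus the leading monomial of a form has the least power of $y_n$, then the least power of $y_{n-1}$, and so on.

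**Proposition 2.4.** *Fix the field $K$.*

(a) *For all $h$ and $d$, we have $\dim V(h)_d\le|\Gamma(h)_d|$.*

(b) *If $\dim V(h)=|\Gamma(h)|$ and $r(h)\ge0$, then (3) is surjective.*

(c) *Suppose that (3) is surjective for all $n\ge2$ and all $h$ with $r(h)\ge0$. Then, for every weight $h$, the leading monomials of the nonzero forms in $V(h)$ are exactly the $y^k$ with $k\in\Gamma(h)$. In particular, equality holds in (a).*

*Proof.* Let $\delta$ be the weight equal to $1$ on the edges at $n$ and $0$ elsewhere. Then $\deg_{ij}y_n=\delta_{ij}$, so
$$V(h)\cap y_n^kR_n=y_n^k\,V(h-k\delta).$$
This space vanishes for $k>r(h)$. Dividing by $y_n^k$ and applying $\rho$ identifies the $k$-th quotient of this filtration with $\rho(V(h-k\delta))$. Since $(h-k\delta)^{[0]}=h^{[k]}$, induction on $n$ and Lemma 2.3 give
$$\dim V(h)_d=\sum_{k=0}^{r(h)}\dim\rho(V(h-k\delta))_{d-k}\le\sum_{k=0}^{r(h)}\dim V(h^{[k]})_{d-k}\le|\Gamma(h)_d|.$$
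This proves (a). Under the hypothesis of (b), these are equalities for every $d$, and the terms with $k=0$ give surjectivity.

For (c), note that if $\rho(F)\neq0$, then the leading monomial of $y_n^kF$ is $y_n^k$ times that of $\rho(F)$. By hypothesis, $\rho(F)$ can be any nonzero form in $V(h^{[k]})$ when $0\le k\le r(h)$. Induction and Lemma 2.3 finish the proof. $\square$

## 3. Cyclically Even Weights

In this section we count the lattice points of the central chamber (Section 3.1), turn them into forms (Section 3.2), and describe how the count varies with the weight (Section 3.3).

### 3.1. Lattice points.

**Lemma 3.1.** *If $h$ is cyclically even, then $|\Lambda(h)|=|\Gamma(h)|$.*

*Proof.* Both sides equal $1$ for $n=1$. For $n\ge2$, fix $u_1,\dots,u_{n-1}$, up to a common translation, with $u_a-u_b\in I(h_{ab})$ for all $a\neq b$. The allowed values of $u_n$ form the set
$$J=\bigcap_{a<n}\big(u_a+I(h_{an})\big).$$
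Because $h$ is cyclically even, all these progressions lie in one coset of $\mathbb Z$. Hence, for an integer $k\ge0$, we have $|J|>k$ exactly when
$$\big(u_a+\tfrac12h_{an}\big)-\big(u_b-\tfrac12h_{bn}\big)\ge k\qquad\text{for all }a,b<n.$$
The conditions with $a=b$ say that $k\le r(h)$. The others say that $|u_a-u_b|\le\frac12(h_{an}+h_{bn}-2k)$. As $h_{an}+h_{bn}-2k\equiv h_{ab}\pmod2$, they are equivalent to $(u_1,\dots,u_{n-1})\in\Lambda(h^{[k]})$.

Writing $|J|$ as the number of $k\ge0$ with $|J|>k$, we obtain
$$|\Lambda(h)|=\sum_{k=0}^{r(h)}|\Lambda(h^{[k]})|.$$
Each $h^{[k]}$ is cyclically even, and $|\Gamma(h)|$ satisfies the same recursion by Lemma 2.3. $\square$

### 3.2. From lattice points to forms.

Let $M=\mathbb Z^n/\mathbb Z(1,\dots,1)$. Its group algebra $K[M]$ is the coordinate ring of the torus $t_1\cdots t_n=1$. Let $\mathfrak m$ be the maximal ideal of the identity. The associated graded ring for $\mathfrak m$ is $R_n$, with $t^b-1$ corresponding to the linear form $\sum_i b_iy_i$.

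Each nonzero $f\in K[M]$ has a *lowest form*, its class in $\mathfrak m^d/\mathfrak m^{d+1}=(R_n)_d$ for the largest $d$ with $f\in\mathfrak m^d$. If $U\subset K[M]$ is a finite dimensional subspace, the lowest forms of its nonzero elements are the nonzero homogeneous elements of a graded space $\operatorname{gr}U$ of the same dimension.

Choose $u^0\in\Lambda(h)$, and let $U(h)$ be the span of the characters $t^{u-u^0}$ for $u\in\Lambda(h)$. Put $U(h)=0$ if $\Lambda(h)$ is empty. Multiplication by a character does not change lowest forms, so $\operatorname{gr}U(h)$ does not depend on $u^0$.

**Proposition 3.2.** *If $h$ is cyclically even, then $V(h)=\operatorname{gr}U(h)$ and $\dim V(h)=|\Gamma(h)|$. If also $r(h)\ge0$, then (3) is surjective.*

*Proof.* Fix $i\ne j$. The homomorphism $\lambda(u)=u_i-u_j$ maps $M$ onto $\mathbb Z$. Choose a basis $b^1,\dots,b^{n-1}$ of $M$ with $\lambda(b^1)=1$ and $\lambda(b^l)=0$ for $l>1$, and put $z_l=t^{b^l}$.

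The values of $\lambda$ on the exponents occurring in $U(h)$ lie among $h_{ij}+1$ consecutive integers. After multiplication by a power of $z_1$, any $f\in U(h)$ is therefore a polynomial of degree at most $h_{ij}$ in $z_1$, whose coefficients are Laurent polynomials in the other $z_l$. Expand it in the variables $z_l-1$. Its lowest form has degree at most $h_{ij}$ in the linear form attached to $b^1$. The linear forms attached to the other $b^l$ are invariant under translation along $e_i-e_j$. So the lowest form has $\deg_{ij}\le h_{ij}$.

Thus $\operatorname{gr}U(h)\subseteq V(h)$. By Proposition 2.4(a) and Lemma 3.1,
$$|\Lambda(h)|=\dim\operatorname{gr}U(h)\le\dim V(h)\le|\Gamma(h)|=|\Lambda(h)|.$$
Equality holds throughout, and Proposition 2.4(b) gives the last assertion. $\square$

### 3.3. Walls and parity.

*Proof of Theorem 1.5.* The first assertion is Lemma 3.1. Cut the positive orthant of real weights by the hyperplanes $\sum_{e\in C}\pm h_e=0$, and let $\mathfrak c$ be one of the resulting open cones. For $h\in\mathfrak c$, consider the full dimensional polytope
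$$P(h)=\{u\in M\otimes\mathbb R:|u_i-u_j|\le h_{ij}/2\text{ for all }i\ne j\}.$$
If $h$ has even entries, then $\Lambda(h)=P(h)\cap M$.

At a vertex of $P(h)$, the edges $ij$ with $|u_i-u_j|=h_{ij}/2$ form a connected spanning graph. It has no cycle, since $h$ lies on no wall. A spanning tree with a sign on each edge determines a point that depends linearly on $h$, and this point is integral when $h$ has even entries. Whether it belongs to $P(h)$ is decided by the signs of signed sums of $h$ over cycles, so it is the same for all $h\in\mathfrak c$.

The vertices of $P(h)$ thus move linearly, and their tangent cones are constant. By Brion's formula [BR07], $|\Lambda(h)|$ agrees with a polynomial $\Phi(h)$ at the even points of $\mathfrak c$. It has degree $n-1$, since its top term is the volume.

For such $h$, the interior lattice points of $P(h)$ form the set $\Lambda(h-\mathbf 2)$, where $\mathbf 2$ is the constant weight. Ehrhart reciprocity [BR07] gives
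$$\Phi(-h)=(-1)^{n-1}\,\Phi(h-\mathbf 2)$$
whenever $h-\mathbf 2$ also lies in $\mathfrak c$. These $h$ are Zariski dense, so this is an identity of polynomials. It says that $\Phi$ has the parity of $n-1$ in the variables $h_{ij}+1$. $\square$

## 4. From Even to Arbitrary Weights: Proof of Theorem 1.2

By Proposition 2.4(c), it remains to prove the following extension theorem.

**Theorem 4.1.** *Let $n\ge2$, and let $h$ be any weight with $r(h)\ge0$. Over every field, the restriction $\rho:V(h)\to V(h^{[0]})$ is surjective.*

The space $V(h)_d$ is the kernel of a matrix with integer entries that does not depend on $K$, and $\rho$ is defined over $\mathbb Z$. It is therefore enough to treat the prime fields. In Sections 4.1 and 4.2 we take $K=\mathbb F_p$ and fix $q=p^{n-1}$.

### 4.1. The Cartier operator.

Define a linear map $\mathcal C_n$ on $R_n=\mathbb F_p[y_2,\dots,y_n]$ by
$$\mathcal C_n\Big(\prod_{l=2}^n y_l^{\,qa_l+q-1}\Big)=\prod_{l=2}^n y_l^{\,a_l}\qquad(a_l\ge0),$$
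and by sending all other monomials to zero. Define $\mathcal C_{n-1}$ on $R_{n-1}$ in the same way, with the same $q$. The following properties are standard, and we include the short proof.

**Lemma 4.2.** *For $F,G\in R_n$:*

(a) $\mathcal C_n(F^qG)=F\,\mathcal C_n(G)$*, and likewise for $\mathcal C_{n-1}$;*

(b) $\rho\big(\mathcal C_n(y_n^{q-1}G)\big)=\mathcal C_{n-1}(\rho(G))$;

(c) $q\deg_{ij}\mathcal C_n(G)\le\deg_{ij}G-(q-1)$ *for all $i\ne j$.*

*Proof.* Over $\mathbb F_p$ we have $F^q=F(y_2^q,\dots,y_n^q)$, so (a) can be checked on monomials. So can (b), and so can (c) when $i=1$.

For general $i$, let $\mathcal C'$ be the operator defined by the same rule in the coordinates $y_l$, $l\ne i$. It satisfies (c) for the pairs $ij$, so it suffices to show that $\mathcal C'$ is a nonzero scalar multiple of $\mathcal C_n$.

Both operators satisfy (a). They are therefore determined by their values on the monomials in $y_2,\dots,y_n$ with all exponents less than $q$. Both kill forms of degree less than $(n-1)(q-1)$, and send forms of exactly that degree to constants. The only one of these monomials that can survive is thus $(y_2\cdots y_n)^{q-1}$, and its image is a constant. As neither operator is zero, each is a nonzero multiple of the other. $\square$

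### 4.2. The multiplier.

The monomial $(y_2\cdots y_n)^{q-1}$ has directional degrees as large as $2q-2$, which leaves no room for rounding. Using all $n$ linear forms $y_i$ saves the one unit that we need.

**Lemma 4.3.** *There is $w\in R_n$ such that*
$$\mathcal C_{n-1}(\rho(w))=1\qquad\text{and}\qquad\deg_{ij}(y_n^{q-1}w)\le2q-3\quad\text{for all }i\ne j.$$

*Proof.* Put $b_l=p^{l-2}$ for $2\le l\le n-1$, and let $B=b_2+\dots+b_{n-1}$. Then $B<p^{n-2}$, so $b_1=q-1-B$ is positive. Put $b_n=0$ and
$$w=(-1)^B\prod_{l=1}^{n-1}y_l^{\,q-1-b_l}.$$
We have $\deg_{ij}(y_n^{q-1}w)=2q-2-b_i-b_j$, which is at most $2q-3$ because only $b_n$ vanishes.

On $y_n=0$ we have $y_1=-(y_2+\dots+y_{n-1})$, and hence
$$\rho(w)=\prod_{l=2}^{n-1}\big(y_2^{\,b_l}+\dots+y_{n-1}^{\,b_l}\big)\cdot\prod_{l=2}^{n-1}y_l^{\,q-1-b_l}.$$
This form has degree $(n-2)(q-1)$, so its image under $\mathcal C_{n-1}$ is the coefficient of $(y_2\cdots y_{n-1})^{q-1}$. That is the coefficient of $y_2^{b_2}\cdots y_{n-1}^{b_{n-1}}$ in the first product, which equals $1$ by uniqueness of base $p$ expansions. $\square$

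### 4.3. Conclusion of the proof.

*Proof of Theorem 4.1.* **Step 1: characteristic $p$.** Let $K=\mathbb F_p$ and $F\in V(h^{[0]})$. Let $g_{ij}$ be whichever of $qh_{ij}$ and $qh_{ij}+1$ is even. The weight $g$ is cyclically even, $r(g)\ge0$, and $g^{[0]}\ge q\,h^{[0]}$ on every edge. Hence $F^q\in V(g^{[0]})$, and Proposition 3.2 provides $G\in V(g)$ with $\rho(G)=F^q$.

With $w$ as in Lemma 4.3, set
$$\widetilde F=\mathcal C_n\big(y_n^{q-1}\,w\,G\big).$$
By parts (b) and (a) of Lemma 4.2,
$$\rho(\widetilde F)=\mathcal C_{n-1}\big(\rho(w)F^q\big)=F.$$
By part (c),
$$q\deg_{ij}\widetilde F\le(2q-3)+(qh_{ij}+1)-(q-1)=qh_{ij}+q-1.$$
Since degrees are integers, $\deg_{ij}\widetilde F\le h_{ij}$. So $\widetilde F\in V(h)$ extends $F$.

**Step 2: characteristic zero.** By Step 1 and Proposition 2.4(c), we have $\dim V(h)_d=|\Gamma(h)_d|$ over every $\mathbb F_p$. An integer matrix has the same rank over $\mathbb Q$ as over $\mathbb F_p$ for all but finitely many $p$. The equality therefore holds over $\mathbb Q$ for every $d$, and Proposition 2.4(b) gives surjectivity. $\square$

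Theorem 1.2 now follows from Proposition 2.4(c).

*Proof of Theorem 1.3.* Let $x_i-x_j$ act on $R_n$ as the derivative $\partial_{ij}$ along $e_i-e_j$. In characteristic zero this pairs the forms of degree $d$ in the $x_i-x_j$ perfectly with $(R_n)_d$. The orthogonal complement of the ideal consists of the $F$ with $\partial_{ij}^{\,h_{ij}+1}F=0$, that is, with $\deg_{ij}F\le h_{ij}$, for all edges $ij$ of $G$.

Fix $d$, and give the nonedges of $G$ a very large weight. They then impose no condition on $(R_n)_d$, and the inequalities (1) that involve them hold for all $k\ge0$ with $|k|=d$. The result follows from $\dim V(h)_d=|\Gamma(h)_d|$. $\square$

**Example 4.4.** Let $n=5$, with weight $2$ on the sides $12,23,34,45,15$ of a pentagon and weight $3$ on its diagonals. This weight is not cyclically even. In Lemma 2.3, the values $k_5=0,1,2$ contribute
$$1+3t+6t^2+7t^3+3t^4,\qquad t(1+3t+6t^2+6t^3+t^4),\qquad t^2(1+2t+t^2).$$
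In characteristic zero, the quotient by the five cubes and the five fourth powers therefore has Hilbert series
$$1+4t+10t^2+15t^3+10t^4+t^5.$$

## 5. Geometric Consequences

### 5.1. The Cox ring.

Let $H$ be the hyperplane class on $X_n$ and let $E_{ij}$ be the exceptional divisors. We write
$$D(d,h)=dH-\sum_{i<j}(d-h_{ij})E_{ij}.$$
Every divisor class has this form for unique $d$ and $h$, and its space of sections is $V(h)_d$.

*Proof of Theorem 1.4.* The Cox ring is the subalgebra of $K[y_2,\dots,y_n][z_{ij}]$ spanned by the elements $Fz^h$ with $F\in V(h)$ homogeneous. Extend our monomial order to the variables $z_{ij}$. By Theorem 4.1 and Proposition 2.4(c), the initial algebra is spanned by the monomials $y^kz^h$ with $k\in\Gamma(h)$.

The inequalities (1) are homogeneous and linear in $(k,h)$. So these exponents are all the lattice points of a rational polyhedral cone, and the initial algebra is a normal affine semigroup ring. Such a ring is Cohen–Macaulay [Hoc72]. A graded subalgebra of a polynomial ring whose initial algebra is finitely generated and Cohen–Macaulay has the same two properties [CHV96].

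Finally, after adding slack variables to (1), the function $|\Gamma(h)_d|$ is a vector partition function evaluated at a linear function of $(d,h)$. Vector partition functions are piecewise quasipolynomial [Stu95]. $\square$

### 5.2. The effective cone.

For $\emptyset\ne S\subsetneq[n]$, put $y_S=\sum_{i\in S}y_i$. Then $\deg_{ij}y_S$ is $1$ if $S$ separates $i$ from $j$, and $0$ otherwise. For $h\ge0$ define
$$\operatorname{HK}(h)=\min\Big\{\sum_{i<j}\xi_{ij}h_{ij}\ :\ \xi_{ij}=\xi_{ji}\ge0,\ \sum_{i\in S,\,j\notin S}\xi_{ij}\ge2\text{ for all }S\Big\}.$$
When $h$ is a metric, this is the Held–Karp lower bound for the travelling salesman problem [HK70].

**Proposition 5.1.** *Let $d\ge0$ and $h\ge0$. A positive multiple of $D(d,h)$ is effective if and only if $2d\le\operatorname{HK}(h)$. The effective cone of $X_n$ is generated by the $E_{ij}$ and the strict transforms of the hyperplanes $y_S=0$.*

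*Proof.* Suppose $2d\le\operatorname{HK}(h)$. By linear programming duality, there are rational numbers $c_S\ge0$ with sum $d$ such that $\sum_Sc_S\deg_{ij}y_S\le h_{ij}$ for all $ij$. If $N$ clears their denominators, then $\prod_S y_S^{Nc_S}\in V(Nh)_{Nd}$. This writes $ND(d,h)$ as a sum of the stated generators.

For the converse we use Lovász's splitting-off theorem [Lov79, Problem 6.53]. It says that in a $\kappa$-edge-connected multigraph with $\kappa\ge2$, the edges at a vertex $v$ of even degree can be paired so that replacing each pair $va,vb$ by $ab$, and deleting $v$, preserves $\kappa$-edge-connectivity.

We claim that if $G$ is a $\kappa$-edge-connected multigraph on $[n]$ with all degrees even, then every nonzero form $F$ satisfies
$$\sum_{e\in G}\deg_eF\ge\kappa\deg F.$$
This is trivial for $n=1$. Otherwise write $F=y_n^kF_1$ with $\rho(F_1)\ne0$. Split off the vertex $n$ and discard loops, to obtain a multigraph $G'$ whose degrees are again even. The vertex $n$ has degree at least $\kappa$, so (2) and induction give
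$$\sum_{e\in G}\deg_eF\ \ge\ \kappa k+\sum_{e\in G'}\deg_e\rho(F_1)\ \ge\ \kappa\deg F.$$

Now take a rational optimal $\xi$, choose $N$ so that all $N\xi_{ij}$ are even integers, and apply the claim with these edge multiplicities and $\kappa=2N$. For a nonzero $F\in V(lh)_{ld}$ with $l\ge1$, it gives $\operatorname{HK}(h)\ge2d$. $\square$

### 5.3. Gaussian maps.

Let $L$ be a line bundle on a smooth variety $Y$, and let $\mathcal I$ be the ideal of the diagonal in $Y\times Y$. The Gaussian maps [Wah90] are
$$\gamma_d:H^0\big(Y\times Y,\ \mathcal I^d\otimes(L\boxtimes L)\big)\longrightarrow H^0\big(Y,\ \operatorname{Sym}^d\Omega_Y\otimes L^2\big).$$

**Corollary 5.2.** *Let $Y$ be a smooth toric variety with character lattice $M$, whose ray generators are among the vectors $e_i-e_j$. Then $\gamma_d$ is surjective for every line bundle $L$ and every $d\ge0$.*

*Proof.* Write $L=\mathcal O(\sum_\nu a_\nu D_\nu)$, where $\nu$ runs over the ray generators. The target is graded by $M$. On the torus, a section of weight $s$ has the form $t^sF(\mathrm d\log t)$ with $F\in(R_n)_d$. It is regular along $D_\nu$, for $\nu=\pm(e_i-e_j)$, exactly when
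$$\deg_{ij}F\le\langle s,\nu\rangle+2a_\nu.$$
Let $h_{ij}$ be the least of these bounds. If neither of $\pm(e_i-e_j)$ is a ray, choose any $h_{ij}\ge d$ congruent to $s_i-s_j$ modulo $2$. Then $h_{ij}\equiv s_i-s_j\pmod 2$ for all $ij$, so $h$ is cyclically even, and the sections of weight $s$ form $V(h)_d$.

If $u-s/2\in\Lambda(h)$, then $u\in M$, and both $t^u$ and $t^{s-u}$ are sections of $L$. They give the section $(t')^s(t/t')^u$ of $L\boxtimes L$. A linear combination $(t')^sf(t/t')$ of these sections vanishes along the diagonal to the order of $f$ at the identity. If that order is $d$, its image under $\gamma_d$ is $t^sF(\mathrm d\log t)$, where $F$ is the lowest form of $f$. By Proposition 3.2, every nonzero $F\in V(h)_d$ arises in this way. $\square$
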